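\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\FR}{\mathsf{Z}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\SSS}{\mathsf{X}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\mt}{\mathsf{tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Et}{E_{\mathrm{top}}}
\newcommand{\Ft}{F_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lev}{\overleftarrow{\mathrm{ev}}}
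\newcommand{\lcoev}{\overleftarrow{\mathrm{coev}}}
\newcommand{\rev}{\overrightarrow{\mathrm{ev}}}
\newcommand{\rcoev}{\overrightarrow{\mathrm{coev}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\title[Relative modular categories from Lie superalgebras]{Non-semisimple topological field theory from all basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the weight modules over the restricted unrolled quantum group of any basic classical Lie superalgebra form a relative modular category, and so define a three-dimensional non-semisimple topological field theory. The result holds at every root of unity $q \neq \pm 1$ at which no root has trivial self-braiding. For $\mathfrak{osp}(1|2)$, it removes from a theorem of Costantino, Harper, Robertson and Young the hypothesis that the order of $q$ is not $4$ modulo $8$. It also settles the problem, posed by Porter and Young, of treating Lie superalgebras of Type II. We deduce it from a necessary and sufficient condition for relative modularity which applies to every finite dimensional Nichols algebra of diagonal type.
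\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper has two aims. The first is to decide exactly when the weight modules over a restricted unrolled quantum supergroup form a relative modular category. The second is to show that they do so for every basic classical Lie superalgebra. The interest of these questions comes from quantum topology: a relative modular category determines the $3$-manifold invariants of Costantino, Geer and Patureau-Mirand \cite{CGP} and, by work of De Renzi \cite{DR}, a three-dimensional topological field theory (TFT) which extends them.

Examples have so far been constructed one family at a time. They come from $\ssl(2)$ \cite{BCGP}, from simple Lie algebras \cite{DGP} and $\ssl(m|n)$, $m \neq n$, \cite{AGP} at roots of unity of odd order, and from $\gl(1|1)$ and other Lie superalgebras with abelian even part \cite{GY,GGY}. Costantino, Harper, Robertson and Young treated $\osp(1|2)$ at $q=e^{2\pi\I/r}$ for $r \not\equiv 4 \bmod 8$ \cite[Theorem 1]{CHRY}. For $r \equiv 4 \bmod 8$, they showed that no pivotal structure in a natural family is ribbon. Most recently, Porter and Young treated $\osp(2|2n)$ for $r$ odd and not dividing $n$ \cite{PY}. They note that $\psl(n|n)$ has not been treated, and they pose as an open problem the extension to Type II, where only $\osp(1|2)$ was known.

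To state our results, let $\g$ be a basic classical Lie superalgebra. We use this term for the simple Lie algebras and
\[
\gl(m|n), \quad \ssl(m|n) \;(m \neq n), \quad \psl(n|n) \; (n \geq 2), \quad \osp(m|2n), \quad D(2,1;a), \quad F(4), \quad G(3),
\]
with $a \in \Q \setminus\{0,-1\}$. Call a root of unity $q$ \emph{admissible} if $q^2 \neq 1$ and $(-1)^{\bar\beta}q^{(\beta,\beta)} \neq 1$ for every reduced root $\beta$, where $\bar\beta$ is the parity. The second condition is what allows the root vectors to be made nilpotent. With the normalizations of Section \ref{sec:roots}, the admissible orders $r$ of $q$ are as follows.
\[
\begin{array}{l|l}
A_n,\ D_n,\ E_n,\ \gl(m|n),\ \ssl(m|n),\ \psl(n|n) & r \geq 3\\
B_n,\ C_n,\ F_4,\ \osp(m|2n) & r \geq 3,\ r \neq 4\\
G_2 & r \geq 4,\ r \neq 6\\
F(4),\ G(3) & r \geq 5,\ r \neq 6
\end{array}
\]
For $D(2,1;a)$, the condition is that $q^2$, $q^{2a}$ and $q^{2+2a}$ differ from $1$.

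\begin{thm}[Theorem \ref{thm:Lie}]\label{thm:A}
Let $\g$ be a basic classical Lie superalgebra, with any choice of simple roots, and let $q$ be admissible. Then the category $\cat$ of weight modules over the restricted unrolled quantum group $\overline{U}^H_q(\g)$ admits a relative modular structure. In particular, it defines a three-dimensional TFT.
\end{thm}

For $\g=\osp(1|2)$, the category $\cat$ and its braiding are those of \cite{CHRY}, and Theorem \ref{thm:A} covers every $r$ for which that paper defines the restricted quantum group. Two changes are needed when $r \equiv 4 \bmod 8$. First, the pivotal element must be multiplied by the parity operator, which takes it outside the family considered in \cite{CHRY}. The odd trivial module is then transparent with twist $-1$, which rules out relative modularity for any grading that ignores parity. Second, therefore, the grading must be refined so that this module has non-zero degree. The outcome is explicit in all ranks.

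\begin{thm}[Theorem \ref{thm:osp}]\label{thm:B}
Let $\g=\osp(1|2n)$ and $q=e^{2\pi\I/r}$ with $r \geq 3$, $r \neq 4$. Then $\cat$ has a unique ribbon structure, and it is relative modular with relative modularity parameter
\[
\zeta=
\begin{cases}
(-r/\gcd(r,2))^n & \text{if } r \not\equiv 0 \bmod 4,\\
(-r)^n & \text{if } r \equiv 0 \bmod 8,\\
(r/4)^n & \text{if } r \equiv 4 \bmod 8.
\end{cases}
\]
When $n=1$ and $r \equiv 4 \bmod 8$, the grading group is $\C/4\Z$.
\end{thm}

Both theorems follow from a criterion which does not mention Lie superalgebras. Let $\alpha_1,\dots,\alpha_\ell$ be linearly independent vectors, each with a parity $\bar\alpha_i$, in a complex vector space $\h^*$ with a non-degenerate symmetric form. Suppose that $\langle\alpha_i,\alpha_j\rangle \in \Q$ and that the Nichols algebra of the matrix $(-1)^{\bar\alpha_i\bar\alpha_j}e^{\pi\I\langle\alpha_i,\alpha_j\rangle}$ is finite dimensional, with top degree $\kappa$. Let $\cat$ be the braided category of weight modules over the associated unrolled quantum group.

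\begin{thm}[Proposition \ref{prop:ribbon} and Theorem \ref{thm:criterion}]\label{thm:C}
The numbers $m_i=\langle\alpha_i,\alpha_i+\kappa\rangle$ are integers. The category $\cat$ admits a relative modular structure if and only if either
\begin{enumerate}[label=(\alph*)]
\item every $m_i$ is even, or
\item there is a vector $\xi \in \h^*$ such that $\langle\xi,\xi\rangle \in \Z$ and $\langle\xi,\alpha_i\rangle \equiv m_i \equiv \bar\alpha_i \bmod 2\Z$ for all $i$.
\end{enumerate}
\end{thm}

We also determine all gradings and free realizations which occur (Theorem \ref{thm:modular}), and we show that every finite dimensional Nichols algebra of diagonal type gives rise, up to twist, to a relative modular category (Corollary \ref{cor:Nichols}).

The overall strategy is that of \cite{DGP}, also followed in \cite{CHRY}: one shows that a meridian with a Kirby colour is transparent, and then computes its modified trace. Testing the ribbon condition on generic modules goes back to \cite{GP}, and computing modified dimensions from Hopf links to \cite{GPT}. For simple Lie algebras at general roots of unity, the ribbon structure and generic semisimplicity are due to Rupert \cite{Ru}. Ribbon structures on finite dimensional doubles are studied in \cite{KR,LS}. The idea of enlarging the degree zero subcategory to remove a degeneracy appears in \cite{CHRY} for $r \equiv 0 \bmod 8$. What is new here is the criterion of Theorem \ref{thm:C}, the construction of the grading in case (b), and the observation that $\xi=\kappa+2\rho$ works for every $\g$. We use only Verma modules, so the failure of Type II Kac modules to be simple, which is the difficulty pointed out in \cite{PY}, does not arise.

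We leave two matters aside. We do not extend the Verlinde formula or the comparison with $\widehat{Z}$-invariants of \cite{CHRY} to the new theories. Nor do we treat $D(2,1;a)$ for irrational $a$, where some even root vector cannot be made nilpotent.

\section{Preliminary material}

We work over $\C$ and write $\e(x)=e^{\pi\I x}$. Brackets are supercommutators and morphisms of super vector spaces are even.

\subsection{Ribbon categories and modified traces}

We follow \cite{EGNO}. The duality maps of a pivotal category are denoted by
\[
\lev: V^\vee \otimes V \to \unit, \quad \lcoev: \unit \to V \otimes V^\vee, \quad \rev: V \otimes V^\vee \to \unit, \quad \rcoev: \unit \to V^\vee \otimes V,
\]
and $\ptr_W: \End(V \otimes W) \to \End(V)$ is the right partial trace. A \emph{balancing} of a rigid category with braiding $c$ is a natural automorphism $\theta$ of the identity functor with $\theta_{V\otimes W}=c_{W,V}c_{V,W}(\theta_V\otimes\theta_W)$. It is a \emph{ribbon structure} if $\theta_{V^\vee}=\theta_V^\vee$. Pivotal structures correspond to balancings through $\theta_V=\ptr_V(c_{V,V})$, and any two balancings differ by a monoidal automorphism of the identity functor.

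A \emph{modified trace} on the projective objects of a ribbon category is a family of linear maps $\mt_V:\End(V)\to\C$, for $V$ projective, such that $\mt(fg)=\mt(gf)$ and $\mt_{V\otimes W}=\mt_V\circ\ptr_W$ for every object $W$. The analogous identity for left partial traces then holds as well. Put $\qd(V)=\mt_V(\id_V)$ and
\[
\Phi_{W,V}=\ptr_W(c_{W,V}c_{V,W}) \in \End(V).
\]
We have $\Phi_{W\otimes W',V}=\Phi_{W,V}\Phi_{W',V}$. If $V$ and $W$ are projective, then
\begin{equation}\label{eq:sym}
\mt_V(\Phi_{W,V})=\mt_W(\Phi_{V,W}),
\end{equation}
since both sides equal $\mt_{V\otimes W}(c_{W,V}c_{V,W})$.

\subsection{Relative modular categories}

The following definition is from \cite{CGP,DR}; see also \cite[\S 1.3]{CHRY}.

\begin{Def}\label{def:relmod}
A \emph{relative pre-modular structure} on a $\C$-linear abelian ribbon category $\cat$ with simple unit consists of the following data.
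\begin{enumerate}
\item A grading $\cat=\bigoplus_{g\in\Gr}\cat_g$ by an abelian group, with every $\cat_g$ non-zero.
\item A subset $\SSS=-\SSS$ of $\Gr$ such that no finite union of translates of $\SSS$ equals $\Gr$.
\item A monoidal functor $k\mapsto\sigma_k$ from an abelian group $\FR$ to $\cat_0$ which acts freely on isomorphism classes of simple objects and has $\theta_{\sigma_k}=\id$.
\item A non-zero modified trace on the projective objects.
\end{enumerate}
For $g\notin\SSS$, the category $\cat_g$ must be semisimple, with finitely many $\FR$-orbits of simple objects; let $\{V_i\}_{i\in I_g}$ represent the orbits. There must also be a bicharacter $\psi$ of $\Gr\times\FR$ with $c_{\sigma_k,V}c_{V,\sigma_k}=\psi(g,k)\,\id$ for all $V\in\cat_g$.

Write $\Omega_h=\sum_{i\in I_h}\qd(V_i)V_i$ for the Kirby colour. The structure is \emph{relative modular} if there is $\zeta\in\C^\times$ such that
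\begin{equation}\label{eq:mod}
\qd(V_i)\,\Phi_{\Omega_h,V_i\otimes V_j^\vee}=\delta_{ij}\,\zeta\;\lcoev_{V_i}\circ\rev_{V_i}
\end{equation}
for all $g,h\notin\SSS$ and $i,j\in I_g$.
\end{Def}

The requirement $\cat_g\neq0$, also imposed in \cite{GPR}, prevents \eqref{eq:mod} from being vacuous. By \cite[Theorem 6.2]{DR}, a relative modular category and a square root of $\zeta$ determine a symmetric monoidal functor from the category of admissible decorated three-dimensional bordisms to the category of $\FR$-graded vector spaces. This is the TFT referred to in the Introduction.

\subsection{Rational forms}

Let $\h^*$ be a finite dimensional vector space with a non-degenerate symmetric form $\langle-,-\rangle$. A \emph{rational form} of $\h^*$ is the $\Q$-span of a basis whose Gram matrix is rational.

\begin{Lem}\label{lem:rational}
Linearly independent vectors with rational Gram matrix lie in a rational form.
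\end{Lem}

\begin{proof}
If their span $W$ is not $\h^*$, we adjoin one more vector. If $W$ is non-degenerate, take a unit vector of $W^\perp$. Otherwise, some non-zero rational combination $u$ of the given vectors is orthogonal to $W$. Choose $v$ which pairs rationally with the given vectors and has $\langle u,v\rangle=1$. Then $v-\frac12\langle v,v\rangle u$ is isotropic, has the same pairings with $W$, and is not in $W$.
\end{proof}

\section{The category of weight modules}

\subsection{Unrolled quantum groups}

Let $\Lambda=\h^*\times\Ztwo$. The second component of $\lambda\in\Lambda$ is its parity $\bar\lambda$, and $\langle-,-\rangle$ is evaluated on first components. Define symmetric bicharacters of $\Lambda$ by
\[
\chi(\lambda,\mu)=(-1)^{\bar\lambda\bar\mu}\e\langle\lambda,\mu\rangle,
\qquad
b(\lambda,\mu)=\chi(\lambda,\mu)^2=e^{2\pi\I\langle\lambda,\mu\rangle}.
\]
A \emph{datum} is a choice of $\alpha_1,\dots,\alpha_\ell\in\Lambda$ with $\langle\alpha_i,\alpha_j\rangle\in\Q$. It is \emph{free} if the $\alpha_i$ are linearly independent in $\h^*$. Non-free data are needed only for $\psl(n|n)$. Let $Q\subset\Lambda$ be the subgroup generated by the $\alpha_i$, and set $q_{ij}=\chi(\alpha_i,\alpha_j)$. For $\beta\in\Z^\ell$, we also write $\beta$ for $\sum_i\beta_i\alpha_i\in Q$.

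Consider the superalgebra generated by commuting even elements $H\in\h$ and $K_i^{\pm1}$, and by elements $E_i,F_i$ of parity $\bar\alpha_i$, subject to
\begin{gather*}
[H,E_i]=\alpha_i(H)E_i,\qquad [H,F_i]=-\alpha_i(H)F_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\\
K_iE_jK_i^{-1}=\e\langle\alpha_i,\alpha_j\rangle E_j,\qquad K_iF_jK_i^{-1}=\e(-\langle\alpha_i,\alpha_j\rangle)F_j .
\end{gather*}
It is a Hopf superalgebra in which $H$ is primitive, $K_i$ is grouplike and
\[
\Delta(E_i)=1\otimes E_i+E_i\otimes K_i,\qquad \Delta(F_i)=K_i^{-1}\otimes F_i+F_i\otimes1 .
\]

\begin{Def}
The \emph{restricted unrolled quantum group} $U$ is the quotient of this Hopf superalgebra obtained by imposing, on the $E_i$ and on the $F_i$, the relations of the Nichols algebra of $(q_{ij})$. A \emph{weight module} is a finite dimensional $U$-module $W=\bigoplus_{\lambda\in\Lambda}W_\lambda$, where $W_\lambda$ has parity $\bar\lambda$ and $H$ and $K_i$ act on it by $\lambda(H)$ and $K_i(\lambda):=\e\langle\alpha_i,\lambda\rangle$. We write $\cat$ for the category of weight modules.
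\end{Def}

The Nichols relations are the radical of the usual pairing between the $E_i$ and the $F_i$. In rank one they are $E^N=F^N=0$, where $N>1$ is the order of $q_{11}$. Thus for $\osp(1|2)$, where $q_{11}=-q^2$, we recover the algebra of \cite{CHRY} after rescaling $F$.

Let $U^+$, $U^-$ and $U^0$ be the subalgebras generated by the $E_i$, by the $F_i$, and by $\h$ and the $K_i^{\pm1}$. The algebras $U^\pm$ are graded by $\pm\N^\ell$, and $\dim U^+_\beta=\dim U^-_{-\beta}$. \emph{We assume throughout that $U^+$ is finite dimensional.} We use four standard facts about doubles of Nichols algebras. For (U1), (U2) and (U4), see \cite[Chapters 1, 3, 4, 32]{Lu} and \cite{H10,AY}, and \cite{Ya} for the super conventions. For (U3), see \cite{AG}.
\begin{enumerate}[label=(U\arabic*)]
\item Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, and likewise in any other order of the factors.
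\item There are linear maps $\partial_i,\partial_i'$ on $U^-$, of degree $\alpha_i$, such that $[E_i,y]=\partial_i(y)K_i+\partial_i'(y)K_i^{-1}$ and $\bigcap_i\ker\partial_i=\C$.
\item There is $\kappa\in\N^\ell$ such that $U^+_\beta=0$ unless $\beta\leq\kappa$, the space $U_\kappa^+=\C\Et$ is a line, and multiplication $U^+_\beta\times U^+_{\kappa-\beta}\to U^+_\kappa$ is a perfect pairing. The same holds for $U^-$, with $U^-_{-\kappa}=\C\Ft$.
\item The category $\cat$ has a braiding $c=\tau\circ\sum_{\beta\in\N^\ell}R_\beta$. Here $\tau(v\otimes w)=\chi(\lambda,\mu)\,w\otimes v$ for $v,w$ of weights $\lambda,\mu$, and $R_\beta\in U^+_\beta\otimes U^-_{-\beta}$ satisfies $R_0=1\otimes1$ and $R_{\alpha_i}\in\C^\times E_i\otimes F_i$.
\end{enumerate}
This braiding is fixed from now on. By (U3), every non-zero left ideal of $U^+$ contains $\Et$, and similarly for $U^-$. Also by (U3), the antipode sends each of $\Et$ and $\Ft$ to a non-zero multiple of itself times a monomial in the $K_i^{\pm1}$.

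\subsection{Verma modules}

Let $V_\lambda=U^-v_\lambda$ be the Verma module of highest weight $\lambda\in\Lambda$, and let $V^-_\lambda$ be the Verma module of lowest weight $\lambda$. They are free of rank one over $U^-$ and $U^+$, respectively, and inherit $\Z^\ell$-gradings from these algebras. Since $U^-$ is local, $V_\lambda$ has a unique simple quotient $L_\lambda$. Every simple object of $\cat$ is isomorphic to exactly one $L_\lambda$. Every non-zero submodule of $V_\lambda$ contains $\Ft v_\lambda$.

Let $M_\mu=U\otimes_{U^0}\C$ be induced from the weight $\mu$. It represents the exact functor $W\mapsto W_\mu$, so it is projective and $\cat$ has enough projectives. Since $\cat$ is rigid, projective and injective objects coincide. Define entire functions $\Sh$ and $\Hil$ of $\lambda$ by
\[
\Et\Ft v_\lambda=\Sh(\lambda)v_\lambda,
\qquad
\Hil(\lambda)=\sum_{\beta\in\N^\ell}\dim U^+_\beta\prod_i\big(q_{ii}\,b(\alpha_i,\lambda)\big)^{-\beta_i}.
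\]

\begin{Lem}\label{lem:Verma}
\begin{enumerate}
\item $V_\lambda^\vee\simeq V_{\kappa-\lambda}$ and $(V^-_\lambda)^\vee\simeq V^-_{-\kappa-\lambda}$.
\item The following are equivalent: $\Sh(\lambda)\neq0$; $V_\lambda$ is simple; $V_\lambda$ is projective.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\phi$ be the functional which is $1$ on $\Ft v_\lambda$ and vanishes in all other $\Z^\ell$-degrees. It has weight $\kappa-\lambda$, it is killed by all $E_i$, and $\Ft\phi\neq0$. The resulting map $V_{\kappa-\lambda}\to V_\lambda^\vee$ is injective, and so is bijective. The second isomorphism is proved in the same way.

(2) The module $V_\lambda$ is simple if and only if $v_\lambda$ lies in the submodule $U^+\Ft v_\lambda$. By degrees, this means that $\Sh(\lambda)\neq0$. The maps $V_\lambda\to M_{\lambda-\kappa}\to V_\lambda$ given by $v_\lambda\mapsto\Et\otimes1$ and $1\otimes1\mapsto\Ft v_\lambda$ compose to $\Sh(\lambda)\,\id$. Hence $V_\lambda$ is projective if $\Sh(\lambda)\neq0$. Conversely, suppose that $V_\lambda$ is projective. It is then a summand of $M_\lambda$, so it is free over the local algebra $U^+$, necessarily of rank one. The vectors killed by all $E_i$ therefore form a line, namely $\C v_\lambda$. Every non-zero submodule contains such a vector, so $V_\lambda$ is simple.
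\end{proof}

Call $\lambda$ \emph{typical} if these conditions hold. A \emph{pivotal character} is a homomorphism $p:\Lambda\to\C^\times$ with $p(\alpha_i)=q_{ii}$ for all $i$.

\begin{Def}
A datum is \emph{proper} if the $\alpha_i$ lie in a rational form of $\h^*$, a pivotal character exists, and neither $\Sh$ nor $\Hil$ is identically zero.
\end{Def}

\begin{Lem}\label{lem:free}
A free datum is proper.
\end{Lem}

\begin{proof}
The first condition is Lemma \ref{lem:rational}. The second holds because $Q$ is free on the $\alpha_i$ and $\C^\times$ is divisible. The numbers $K_i(\lambda)\in\C^\times$ can be prescribed arbitrarily, so $\Hil\neq0$. By (U2), some $\partial_{i_1}\cdots\partial_{i_k}\Ft$ is a non-zero scalar. Then $E_{i_1}\cdots E_{i_k}\Ft v_\lambda$ equals $v_\lambda$ times a Laurent polynomial in the $K_i(\lambda)$, in which this scalar is the coefficient of $\prod_iK_i(\lambda)^{\kappa_i}$. Since $E_{i_1}\cdots E_{i_k}\in\C\Et$, we get $\Sh\neq0$.
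\end{proof}

\emph{Until the end of Section \ref{sec:modularity}, the datum is assumed proper.} The atypical weights then form a set of Lebesgue measure zero. In particular, every weight is a difference of two typical weights.

\begin{Lem}\label{lem:universal}
\begin{enumerate}
\item Every monoidal automorphism of the identity functor of $\cat$ acts on weight spaces through a character of $\Lambda/Q$, and every such character occurs.
\item Every grading of $\cat$ as in Definition \ref{def:relmod} is the grading by weights modulo a subgroup $\Lambda_0\supset Q$ of $\Lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
The module $L_{\lambda+\mu}$ is a subquotient of $L_\lambda\otimes L_\mu$. In $V_\lambda\otimes V_\mu$, the plane spanned by $F_iv_\lambda\otimes v_\mu$ and $v_\lambda\otimes F_iv_\mu$ is killed by $E_j$ for $j\neq i$ and is mapped by $E_i$ into a line. It therefore contains a highest weight vector. So, for typical $\lambda$ and $\mu$, the module $L_{\lambda+\mu-\alpha_i}$ is also a subquotient of $L_\lambda\otimes L_\mu$. It follows that the degree of $L_\lambda$ in a grading is a homomorphism on $\Lambda$ which is trivial on $Q$. This proves (2).

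For the same reason, the scalar by which a monoidal automorphism $\eta$ acts on $L_\lambda$ is a character of $\Lambda/Q$. Any such character clearly defines a monoidal automorphism, so after dividing we may assume that $\eta$ is the identity on simple modules. Given $W$, choose a typical $\lambda$ such that all weights of $W\otimes V_\lambda$ are typical. All composition factors of $W\otimes V_\lambda$ are then projective, so this module is semisimple. Hence $\eta_W\otimes\id=\eta_{W\otimes V_\lambda}=\id$, which gives $\eta_W=\id$.
\end{proof}

\subsection{Ribbon structures}

Give $\cat$ its usual left duality. For a character $p$ of $\Lambda$ and a basis $\{w_j\}$ of $W$ with weights $\lambda_j$, set
\[
\rev(w_j\otimes\phi)=p(\lambda_j)\,\phi(w_j),\qquad \rcoev(1)=\sum_jp(\lambda_j)^{-1}\,w_j^\vee\otimes w_j .
\]
Any Koszul sign is absorbed into $p$. For $w$ of weight $\lambda$, we compute
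\[
\rev\big(E_i(w\otimes\phi)\big)=p(\lambda)K_i(\lambda+\alpha_i)^{-1}\big(p(\alpha_i)-q_{ii}\big)\,\phi(E_iw),
\]
and there is a similar formula for $F_i$. So a pivotal character defines a pivotal structure, and hence a balancing $\theta$. Only $R_0$ contributes to $c(v_\lambda\otimes-)$, so $\theta$ acts on $V_\lambda$ and $L_\lambda$ by
\[
t(\lambda)=\chi(\lambda,\lambda)\,p(\lambda).
\]
Note that $t(\lambda+\mu)=t(\lambda)t(\mu)b(\lambda,\mu)$. Set $m_i=\langle\alpha_i,\alpha_i+\kappa\rangle$.

\begin{Prop}\label{prop:ribbon}
Each $m_i$ is an integer, and $t(\kappa)=1$ for every pivotal character. The ribbon structures on $\cat$ are in bijection with the signs $\epsilon\in\{\pm1\}$ such that
\begin{equation}\label{eq:sign}
(-1)^{m_i}=\epsilon^{\bar\alpha_i}\qquad\text{for all } i.
\end{equation}
The ribbon structure attached to $\epsilon$ has
\begin{equation}\label{eq:pt}
p(\lambda)=(-\epsilon)^{\bar\lambda}\,\e(-\langle\kappa,\lambda\rangle),
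\qquad
t(\lambda)=\epsilon^{\bar\lambda}\,\e\langle\lambda,\lambda-\kappa\rangle .
\end{equation}
If $\epsilon=-1$ satisfies \eqref{eq:sign}, then $\kappa$ is even.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:universal}, every balancing comes from a unique pivotal character $p$. Define a second balancing $\theta'$ by $(\theta'_V)^\vee=\theta_{V^\vee}$. Then $\eta=\theta'\theta^{-1}$ is a monoidal automorphism of the identity functor, so it is given by a character of $\Lambda/Q$. For typical $\lambda$, Lemma \ref{lem:Verma} gives
\[
\eta(\lambda)=\frac{t(\kappa-\lambda)}{t(\lambda)}=t(\kappa)\,b(\kappa,\lambda)^{-1}p(\lambda)^{-2}.
\]
Thus the character $\eta\,b(\kappa,-)\,p^2$ takes the constant value $t(\kappa)$ on typical weights. As every weight is a difference of typical weights, this character is trivial and $t(\kappa)=1$. Evaluating it at $\alpha_i$ gives $\e(2m_i)=1$, so $m_i\in\Z$.

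The balancing is ribbon exactly when $\eta=1$, that is, when
\begin{equation}\label{eq:psquare}
p^2=b(\kappa,-)^{-1}.
\end{equation}
This says that $p\cdot\e\langle\kappa,-\rangle$ takes values in $\{\pm1\}$. Since $\h^*$ is divisible, it is equivalent to $p$ having the form \eqref{eq:pt} for some $\epsilon$. Such a $p$ satisfies $p(\alpha_i)=q_{ii}$ for all $i$ if and only if \eqref{eq:sign} holds. Finally, $1=t(\kappa)=\epsilon^{\bar\kappa}$.
\end{proof}

The sign $\epsilon$ is the twist of the odd trivial module. When $\epsilon=1$, the pivotal element acts on weight $\lambda$ by $\e(-\langle\kappa,\lambda\rangle)$, as in earlier work. When $\epsilon=-1$, it is multiplied by the parity operator.

\subsection{The modified trace}

Fix a ribbon structure on $\cat$.

\begin{Lem}\label{lem:unimodular}
The projective cover $P$ of $\unit$ is also its injective hull.
\end{Lem}

\begin{proof}
Dualizing $V_0\to\unit$ embeds $\unit$ in $V_\kappa$, so $\Ft v_\kappa$ is invariant. If $w$ is a vector of weight $0$ in any module $W$, then $\Et w$ has weight $\kappa$ and is killed by all $E_i$. Hence $\Ft\Et w$ is invariant.

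The same argument with lowest weight modules shows that $\Et\Ft\phi$ is invariant for every $\phi\in W^\vee$ of weight $0$. This functional is a non-zero multiple of $\phi\circ\Ft\Et$. Therefore $\Ft\Et W_0=0$ whenever $\Hom(W,\unit)=0$.

Since $\Hom(M_0,\unit)=\C$, we can write $M_0=P\oplus W$ with $\Hom(W,\unit)=0$. By (U1), $\Ft\Et$ does not kill the generator of $M_0$, so it is non-zero on $P_0$. Thus the indecomposable injective module $P$ contains $\unit$.
\end{proof}

A locally finite pivotal tensor category which has enough projectives and the property of Lemma \ref{lem:unimodular} has a non-zero modified trace on its projective objects, unique up to a scalar \cite[Corollary 5.6]{GKP}. Write $\qd(\lambda)=\qd(V_\lambda)$ and $C=\e(\frac12\langle\kappa,\kappa\rangle)$.

\begin{Prop}\label{prop:dim}
A weight $\lambda$ is typical if and only if $\Hil(\lambda)\neq0$. The modified trace can be normalized so that, for typical $\lambda$ and $\mu$,
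\[
\qd(\lambda)=\frac{C\,p(\lambda)}{\Hil(\lambda)},
\qquad
S(\lambda,\mu):=\mt(\Phi_{V_\mu,V_\lambda})=C\,p(\lambda)\,p(\mu)\,b(\lambda,\mu).
\]
\end{Prop}

\begin{proof}
Let $\lambda$ and $\mu$ be arbitrary, and apply $\Phi_{V_\mu,V_\lambda}$ to $v_\lambda$. In the first braiding only $R_0$ acts. In the second, the terms $R_\beta$ with $\beta\neq0$ shift the $\Z^\ell$-grading of $V_\mu$, so they do not contribute to the partial trace. Hence $\Phi_{V_\mu,V_\lambda}$ is the scalar
\begin{equation}\label{eq:Hopf}
\sum_\beta\dim U^+_\beta\;b(\lambda,\mu-\beta)\,p(\mu-\beta)=b(\lambda,\mu)\,p(\mu)\,\Hil(\lambda).
\end{equation}
For typical $\mu$, this map factors through the projective module $V_\lambda\otimes V_\mu\otimes V_\mu^\vee$. So $\Hil(\lambda)\neq0$ implies that $\lambda$ is typical.

Now let $\lambda$ be typical. Every projective module $W$ is a summand of $V_\lambda\otimes V_\lambda^\vee\otimes W$. If $\qd(\lambda)$ were zero, then the partial trace property would force $\mt=0$. So $\qd(\lambda)\neq0$. By \eqref{eq:sym} and \eqref{eq:Hopf}, the quantity $\qd(\lambda)\Hil(\lambda)/p(\lambda)$ is the same for all typical $\lambda$. It is non-zero because $\Hil$ is not identically zero. Rescale $\mt$ so that it equals $C$.
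\end{proof}

The typicality criterion also follows from the Shapovalov determinant of Heckenberger and Yamane \cite{HY}.

\section{Relative modularity}\label{sec:modularity}

\subsection{Relative pre-modular structures}

Keep the ribbon structure fixed. For a subgroup $\Lambda_0\supset Q$ of $\Lambda$, let
\[
\Rad\Lambda_0=\{k\in\Lambda_0\mid b(k,\lambda)=1\text{ for all }\lambda\in\Lambda_0\}.
\]
The restriction of $t$ to $\Rad\Lambda_0$ is a character. For $k\in\Rad\Lambda_0$ we have $K_i(k)^2=1$, so there is a one-dimensional module $\C_k$ of weight $k$, on which all $E_i$ and $F_i$ act by zero. We view elements of $\Lambda/\Lambda_0$ as subsets of $\Lambda$.

\begin{Prop}\label{prop:premod}
Let $\Lambda_0\supset Q$, and let $\FR\subset\Rad\Lambda_0$ be a subgroup of finite index in $\Lambda_0$ on which $t=1$. Let $\Gr=\Lambda/\Lambda_0$, let $\SSS\subset\Gr$ be the image of the atypical weights, and let $\sigma_k=\C_k$. These data form a relative pre-modular structure on $\cat$. Every relative pre-modular structure has this form, up to enlarging $\SSS$ and rescaling $\mt$.
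\end{Prop}

\begin{proof}
The set $\SSS$ is symmetric by Lemma \ref{lem:Verma}(1), since $\kappa\in\Lambda_0$. The atypical weights are stable under $\FR$, because $V_{\lambda+k}\simeq V_\lambda\otimes\C_k$. So the preimage of $\SSS$ in $\Lambda$ is a finite union of translates of a set of measure zero. Therefore finitely many translates of $\SSS$ cannot cover $\Gr$.

The action of $\FR$ on simple modules is free because $L_\lambda\otimes\C_k\simeq L_{\lambda+k}$. The twist of $\C_k$ is $t(k)=1$, and $\psi$ is induced by $b$. If $g\notin\SSS$, then all simple objects of $\cat_g$ are projective Verma modules, so $\cat_g$ is semisimple. For $I_g$ we take any set of representatives of the finite set $g/\FR$.

Conversely, consider any relative pre-modular structure. Lemma \ref{lem:universal} provides $\Lambda_0$. Each $\sigma_k$ is invertible, and so is one-dimensional. By freeness, taking weights embeds $\FR$ in $\Lambda_0$. The image lies in $\Rad\Lambda_0$ because $\psi(0,k)=1$, and $t=1$ on it because $\theta_{\sigma_k}=\id$. If $g\notin\SSS$, then the indecomposable modules $V_\lambda$, $\lambda\in g$, are semisimple and hence simple. So $g$ consists of typical weights, and $[\Lambda_0:\FR]=|I_g|$ is finite.
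\end{proof}

\subsection{The modularity condition}

Fix a structure as in Proposition \ref{prop:premod} and a degree $h\notin\SSS$. For $W\in\cat_0$, put
\[
f_W=\Phi_{\Omega_h,W}=\sum_{\nu\in I_h}\qd(\nu)\,\Phi_{V_\nu,W}.
\]
The next lemma is a case of the handle slide property of \cite{CGP}. We include a proof because $\sigma_k$ may have dimension $-1$ in our setting.

\begin{Lem}\label{lem:slide}
For $W,Y\in\cat_0$, we have $c_{Y,W}c_{W,Y}(f_W\otimes\id_Y)=f_W\otimes\id_Y$.
\end{Lem}

\begin{proof}
Let $A_V=c_{V,W}c_{W,V}$, which is natural in $V$. For $\mu,\nu\in h$, choose bases $\{\iota_a\}$ of $\Hom(V_\nu,Y\otimes V_\mu)$ and $\{\pi_a\}$ of $\Hom(Y\otimes V_\mu,V_\nu)$ with $\mt(\pi_a\iota_{a'})=\delta_{aa'}$. The endomorphism
\[
T(\mu,\nu)=\qd(\mu)\qd(\nu)\sum_a\ptr_{V_\mu}\big((\id_W\otimes\iota_a)\,A_{V_\nu}\,(\id_W\otimes\pi_a)\big)
\]
of $W\otimes Y$ does not depend on this choice.

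By semisimplicity, $\sum_{\nu\in h}\qd(\nu)\sum_a\iota_a\pi_a=\id_{Y\otimes V_\mu}$. Naturality and the hexagon axioms give
\begin{equation}\label{eq:T1}
\sum_{\nu\in h}T(\mu,\nu)=\qd(\mu)\ptr_{V_\mu}(A_{Y\otimes V_\mu})=\qd(\mu)\,c_{Y,W}(\id_Y\otimes\Phi_{V_\mu,W})c_{W,Y}.
\end{equation}

Bending the $Y$-strand turns $\iota_a$ and $\pi_a$ into maps $\iota_a^\flat:Y^\vee\otimes V_\nu\to V_\mu$ and $\pi_a^\flat:V_\mu\to Y^\vee\otimes V_\nu$. The composite $\iota^\flat_{a'}\pi^\flat_a$ is the left partial trace of $\iota_{a'}\pi_a$, so these are again dual bases. Hence $\sum_{\mu\in h}\qd(\mu)\sum_a\pi_a^\flat\iota_a^\flat=\id_{Y^\vee\otimes V_\nu}$. Set
\[
B=(\id_W\otimes\lcoev_Y\otimes\id_{V_\nu})\,A_{V_\nu}\,(\id_W\otimes\rev_Y\otimes\id_{V_\nu}).
\]
By cyclicity of the partial trace, the $a$-th term of the sum defining $T(\mu,\nu)$ equals $\ptr_{Y^\vee\otimes V_\nu}\big(B\circ(\id_{W\otimes Y}\otimes\pi_a^\flat\iota_a^\flat)\big)$. Therefore
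\begin{equation}\label{eq:T2}
\sum_{\mu\in h}T(\mu,\nu)=\qd(\nu)\ptr_{Y^\vee\otimes V_\nu}(B)=\qd(\nu)\,\Phi_{V_\nu,W}\otimes\id_Y .
\end{equation}

For $k\in\FR$, tensor $V_\mu$ and $V_\nu$ with $\C_k$, whose dimension is $p(k)$. Each of $\qd(\mu)$, $\qd(\nu)$ and the partial trace is multiplied by $p(k)$, and the dual basis $\pi_a$ is divided by $p(k)$. The map $A_{V_\nu}$ is unchanged, since $W\in\cat_0$. By \eqref{eq:psquare} we have $p(k)^2=1$, so $T(\mu+k,\nu+k)=T(\mu,\nu)$. Consequently, the sums of $T$ over $I_h\times h$ and over $h\times I_h$ agree. By \eqref{eq:T1} and \eqref{eq:T2}, this reads $c_{Y,W}(\id_Y\otimes f_W)c_{W,Y}=f_W\otimes\id_Y$. Naturality of $c$ finishes the proof.
\end{proof}

\begin{Lem}\label{lem:transparent}
The image of $f_W$ is a direct sum of modules $\C_k$ with $k\in\Rad\Lambda_0$.
\end{Lem}

\begin{proof}
Call the image $W'$. By Lemma \ref{lem:slide}, the double braiding of $W'$ with any $Y\in\cat_0$ is the identity. Let $w\in W'$ be a weight vector. Take $Y=V_0$ and apply the double braiding to $v_0\otimes w$. By (U4), the component whose first factor has $\Z^\ell$-degree $-\alpha_i$ is a non-zero multiple of $F_iv_0\otimes E_iw$. So $E_iw=0$. Taking $Y=V_0^-$ and applying the double braiding to $w\otimes v_0^-$ shows in the same way that $F_iw=0$. Thus $w$ spans a submodule, say of weight $k\in\Lambda_0$. Finally, taking $Y=V_\lambda$ gives $b(k,\lambda)=1$ for all $\lambda\in\Lambda_0$.
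\end{proof}

\begin{Thm}\label{thm:modular}
The structure of Proposition \ref{prop:premod} is relative modular if and only if $\FR=\Rad\Lambda_0$. In that case,
\[
\zeta=(-1)^{\bar\kappa}\,[\Lambda_0:\Rad\Lambda_0].
\]
\end{Thm}

\begin{proof}
Let $g\notin\SSS$, let $\lambda,\mu\in I_g$, and put $W=V_\lambda\otimes V_\mu^\vee\simeq V_\lambda\otimes V_{\kappa-\mu}$. By \eqref{eq:sym}, multiplicativity of $\Phi$ and Proposition \ref{prop:dim},
\[
\mt(f_W)=\sum_{\nu\in I_h}S(\nu,\lambda)S(\nu,\kappa-\mu)
=C^2p(\kappa+\lambda-\mu)\sum_{\nu\in I_h}p(\nu)^2\,b(\nu,\kappa+\lambda-\mu).
\]
We have $C^2p(\kappa)=(-1)^{\bar\kappa}t(\kappa)=(-1)^{\bar\kappa}$. Using \eqref{eq:psquare}, we obtain
\begin{equation}\label{eq:trace}
\mt(f_W)=(-1)^{\bar\kappa}\,p(\lambda-\mu)\sum_{\nu\in I_h}b(\nu,\lambda-\mu).
\end{equation}

If $\FR\neq\Rad\Lambda_0$, then we can choose $\lambda\neq\mu$ in $I_g$ with $\lambda-\mu\in\Rad\Lambda_0$. All terms in the sum \eqref{eq:trace} are then equal. So $f_W\neq0$ and \eqref{eq:mod} fails.

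Suppose that $\FR=\Rad\Lambda_0$. For $k\in\FR$, the space $\Hom(W,\C_k)\simeq\Hom(V_\lambda,V_{\mu+k})$ vanishes unless $\lambda=\mu$ and $k=0$. By Lemma \ref{lem:transparent}, $f_W=0$ when $\lambda\neq\mu$. When $\lambda=\mu$, the map $f_W$ factors through a sum of copies of $\unit$, so $f_W=x\,\lcoev\circ\rev$ for some $x\in\C$. Taking modified traces and using \eqref{eq:trace} gives $x\,\qd(\lambda)=(-1)^{\bar\kappa}[\Lambda_0:\FR]$. This is \eqref{eq:mod}.
\end{proof}

\subsection{Existence}

By Proposition \ref{prop:premod} and Theorem \ref{thm:modular}, the ribbon category $\cat$ is relative modular if and only if there is a subgroup $\Lambda_0\supset Q$ such that
\begin{equation}\label{eq:good}
[\Lambda_0:\Rad\Lambda_0]<\infty\qquad\text{and}\qquad t=1\text{ on }\Rad\Lambda_0 .
\end{equation}
We now determine when this happens.

\begin{Thm}\label{thm:criterion}
For a proper datum, and in particular for a free one, $\cat$ admits a relative modular structure if and only if condition (a) or condition (b) of Theorem \ref{thm:C} holds.
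\end{Thm}

\begin{proof}
Assume (a), and take $\epsilon=1$ in Proposition \ref{prop:ribbon}. In a rational form containing the $\alpha_i$, choose a lattice $L$ of full rank with $\langle L,L\rangle\subset2\Z$ and $\langle L,Q\rangle\subset2\Z$. A large enough multiple of any full lattice will do. Let $L^*$ be the dual lattice, and let $\Lambda_0=L^*\times\Ztwo$. This group contains $Q$, and its radical $L\times\Ztwo$ has finite index. By \eqref{eq:pt}, $t=1$ on the radical.

Assume (b), and take $\epsilon=-1$, so that $\kappa$ is even. We may suppose that $\xi$ and the $\alpha_i$ lie in a common rational form. Indeed, if $\xi$ is not in the complex span of the $\alpha_i$, this follows from Lemma \ref{lem:rational}. If it is, replace $\xi$ by a rational combination of the $\alpha_i$ having the same pairings with all $\alpha_i$; this does not change $\langle\xi,\xi\rangle$. Choose $L$ as before, with $\langle L,\xi\rangle\subset2\Z$ in addition. The lattice $L_1=L+\Z\xi$ is integral. Set
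\[
\Lambda_0=\{(x,\langle\xi,x\rangle\bmod2)\mid x\in L_1^*\}.
\]
This group contains each $\alpha_i$ by (b). Its radical consists of the elements with $x\in L_1$, and has finite index. For $x=y+n\xi$ with $y\in L$ and $n\in\Z$, equation \eqref{eq:pt} gives the value
\[
\e\big(\langle\xi,x\rangle+\langle x,x\rangle-\langle x,\kappa\rangle\big)=\e\big((n+n^2)\langle\xi,\xi\rangle-n\langle\xi,\kappa\rangle\big)=(-1)^{n\bar\kappa}=1
\]
for $t$. So \eqref{eq:good} holds.

Conversely, suppose that \eqref{eq:good} holds for some ribbon structure. If $\epsilon=1$, then \eqref{eq:sign} is (a). Let $\epsilon=-1$, so that $m_i\equiv\bar\alpha_i$ for all $i$. Choose a finitely generated subgroup $\Lambda_1\supset Q$ with $\Lambda_1+\Rad\Lambda_0=\Lambda_0$. The characters $\e\langle x,-\rangle$ of $\Lambda_1$, for $x\in\Lambda_0$, form a group $A$. This group is finite, because elements of the radical give characters with values in $\{\pm1\}$. If $y\in\Lambda_1$ is killed by all of $A$, then $\langle y,\Lambda_0\rangle\subset2\Z$. Hence $y\in\Rad\Lambda_0$ and $1=t(y)=(-1)^{\bar y}$. By duality for finite abelian groups, the parity character of $\Lambda_1$ belongs to $A$. So there is $\xi\in\Lambda_0$ with $\langle\xi,y\rangle\equiv\bar y\bmod2\Z$ for all $y\in\Lambda_1$. Then $\langle\xi,\Lambda_0\rangle\subset\Z$, and in particular $\langle\xi,\xi\rangle\in\Z$. This is (b).
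\end{proof}

\begin{Ex}\label{ex:fail}
Relative modularity can fail, even in the presence of a ribbon structure. Let $\h^*$ have a basis of odd vectors $\alpha_1,\alpha_2$ with Gram matrix $\left(\begin{smallmatrix}3/2&1\\1&0\end{smallmatrix}\right)$. Then $U^+=\C[E_1,E_2]/(E_1^4,E_2^2)$, so $\kappa=3\alpha_1+\alpha_2$ and $(m_1,m_2)=(7,3)$. The category $\cat$ is ribbon, with $\epsilon=-1$. However, if $x=\langle\xi,\alpha_1\rangle$ and $y=\langle\xi,\alpha_2\rangle$ are odd integers, then $\langle\xi,\xi\rangle=2xy-\frac32y^2\notin\Z$. So $\cat$ has no relative modular structure.
\end{Ex}

Such failures depend on the datum, and not only on the Nichols algebra. Every finite dimensional Nichols algebra of diagonal type is twist equivalent to one whose braiding matrix is symmetric and consists of roots of unity; see \cite{H09,AA}.

\begin{Cor}\label{cor:Nichols}
Let $(q_{ij})$ be a symmetric matrix of roots of unity whose Nichols algebra is finite dimensional. Then $(q_{ij})$ comes from a free datum for which $\cat$ is relative modular.
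\end{Cor}

\begin{proof}
Choose a rational symmetric matrix $(a_{ij})$ with $\e(a_{ij})=q_{ij}$. After adding a large even multiple of the identity, it is invertible. It is then the Gram matrix of a free datum with all $\alpha_i$ even. By Proposition \ref{prop:ribbon}, the $m_i$ are integers and $\e(\sum_j\kappa_jm_j)=t(\kappa)=1$.

Define a second datum with parities $m_i\bmod2$ and Gram matrix $a_{ij}+m_im_j+2N\delta_{ij}$, where the integer $N$ makes this matrix invertible. It has the same matrix $(q_{ij})$, and hence the same $\kappa\in\N^\ell$. Its integers $m_i'$ satisfy $m_i'\equiv m_i+m_i^2+m_i\sum_j\kappa_jm_j\equiv0\bmod2$. So (a) holds.
\end{proof}

\section{Basic classical Lie superalgebras}

\subsection{Roots and Nichols algebras}\label{sec:roots}

We refer to \cite{Mu} for root systems of Lie superalgebras. Let $\g$ be as in the Introduction, with Cartan subalgebra $\h$. Normalize the invariant form so that the least non-zero value of $|(\beta,\beta)|$ on roots is $2$. There are two exceptions: for $\gl(1|1)$ we use the supertrace form, and for $D(2,1;a)$ we let the even roots have square lengths $2$, $2a$ and $-2-2a$. We regard $\osp(2|2)$ as $\ssl(2|1)$.

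Write $q=\e(\hbar)$ with $\hbar\in\Q$, and put $q^z=\e(\hbar z)$ and $\langle-,-\rangle=\hbar(-,-)$. Any base of simple roots, with their parities, is then a datum. By definition, $\overline{U}^H_q(\g)$ is its algebra $U$. The datum is free unless $\g=\psl(n|n)$.

A root $\beta$ is \emph{reduced} if $\beta/2$ is not a root. Let $\Delta^+$ be the set of reduced positive roots. For a reduced root $\beta$, let $N_\beta$ be the order of $\chi(\beta,\beta)=(-1)^{\bar\beta}q^{(\beta,\beta)}$. Isotropic roots are odd and have $N_\beta=2$. We use the following part of the theory of Nichols algebras of Cartan and super type.

\begin{Prop}[{\cite{H06,H09,AAY}, \cite[\S\S4--5]{AA}}]\label{prop:PBW}
Let $\g\neq\psl(n|n)$, and let $q$ be admissible of order $r$, with $(\g,r)\neq(G_2,4)$. Then
\[
\sum_\beta\dim U^+_\beta\,x^\beta=\prod_{\beta\in\Delta^+}\big(1+x^\beta+\dots+x^{(N_\beta-1)\beta}\big).
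\]
\end{Prop}

Let us indicate why this is the correct range of $q$. The reflection of the Weyl groupoid at $\alpha_i$ sends $\alpha_j$ to $\alpha_j+k\alpha_i$, where $k\geq0$ is minimal such that $q_{ii}^{k+1}=1$ or $q_{ii}^kq_{ij}^2=1$. In the stated range, every base has the following two properties. If $\alpha_i$ is not isotropic, then $N_{\alpha_i}>-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. If $\alpha_i$ is isotropic and $(\alpha_i,\alpha_j)\neq0$, then $q_{ij}^2\neq1$. So the reflections of the groupoid are the even and odd reflections of $\g$, and its roots are the reduced roots of $\g$.

\subsection{Relative modularity}

Let $2\rho\in Q$ be the sum of the even positive roots minus the sum of the odd positive roots. It satisfies $\langle2\rho,\alpha_i\rangle=\langle\alpha_i,\alpha_i\rangle$. Hence the vector
\[
\xi=\kappa+2\rho\in Q
\]
satisfies $\langle\xi,\alpha_i\rangle=m_i$.

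\begin{Thm}\label{thm:Lie}
For every basic classical Lie superalgebra $\g$, every base and every admissible $q$, the category $\cat$ admits a relative modular structure.
\end{Thm}

\begin{proof}
First suppose that Proposition \ref{prop:PBW} applies, so that $\kappa=\sum_{\beta\in\Delta^+}(N_\beta-1)\beta$. The non-reduced roots are the doubles of the odd non-isotropic roots. So $2\rho$ is the sum of the non-isotropic elements of $\Delta^+$ minus the sum of the isotropic ones. This gives
\begin{equation}\label{eq:xi}
\xi=\sum_{\beta\in\Delta^+,\ (\beta,\beta)\neq0}N_\beta\,\beta .
\end{equation}

Let $\beta$ occur in this sum, and let $x\in Q$. The number $N_\beta\langle\beta,\beta\rangle$ is an integer, and it is even if $\beta$ is even. The number $2\langle\beta,x\rangle/\langle\beta,\beta\rangle$ is an integer, and it is even if $\beta$ is odd, because $2\beta$ is then an even root. It follows that $N_\beta\langle\beta,x\rangle\in\Z$. Changing the base only changes the signs of some terms in \eqref{eq:xi}. Therefore the homomorphism
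\[
\varphi:Q\to\Ztwo,\qquad x\mapsto\langle\xi,x\rangle\bmod2,
\]
does not depend on the base.

We evaluate $\varphi$ in a distinguished base, which has at most one odd simple root. Let $\gamma$ be an even simple root of this base. The reflection in $\gamma$ permutes $\Delta^+\setminus\{\gamma\}$ and preserves lengths and parities. So $\xi-N_\gamma\gamma$ is orthogonal to $\gamma$, and $\langle\xi,\gamma\rangle=N_\gamma\langle\gamma,\gamma\rangle$ is even. Thus $\varphi$ vanishes on all even simple roots, and so it is either zero or the parity homomorphism.

Return to the given base, where $m_i\equiv\varphi(\alpha_i)$. If $\varphi=0$, then condition (a) holds. Otherwise $\langle\xi,\alpha_i\rangle=m_i\equiv\bar\alpha_i$. Moreover, $\langle\xi,\xi\rangle\in\Z$ because $\xi\in Q$. So condition (b) holds. In both cases Theorem \ref{thm:criterion} applies.

Next let $\g=G_2$ and $r=4$, with $\alpha_1$ short. Then $q_{11}=q_{22}=q_{12}^2=-1$, so $U^+$ has Cartan type $A_2$ and $\kappa=2\alpha_1+2\alpha_2$. We find $m_1=0$ and $m_2=12\hbar$, with $\hbar\in\frac12\Z$. So (a) holds.

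Finally, let $\g=\psl(n|n)$ with $n\geq2$. Its space $\h^*$ is the quotient of the span $\h_1^*$ of the roots of $\gl(n|n)$ by the radical of the form, which is spanned by the supertrace. The matrix $(q_{ij})$, the algebra $U^+$ and the integers $m_i$ are those of $\gl(n|n)$. So (a) or (b) holds, with $\xi$ the image of the vector above. It remains to check that the datum is proper.

The roots span a rational form, and $\lambda\mapsto(-1)^{\bar\lambda}\e\langle2\rho,\lambda\rangle$ is a pivotal character. The functions $\Sh$ and $\Hil$ are induced by the restrictions to $\h_1^*$ of those for $\gl(n|n)$. By Proposition \ref{prop:PBW}, $\Hil$ is a product, over $\beta\in\Delta^+$, of non-zero polynomials in $b(\beta,\lambda)^{-1}$. Since $n\geq2$, no root is orthogonal to $\h_1^*$. So $\Hil$ does not vanish identically on $\h_1^*$. By Proposition \ref{prop:dim} for $\gl(n|n)$, neither does $\Sh$.
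\end{proof}

\begin{Rem}
Admissibility cannot be replaced by finite dimensionality of $U^+$. Take $\osp(3|2)$ with its distinguished base, with $\alpha_1$ odd and $\alpha_2$ even, and let $\hbar=\frac12$, so that $r=4$. The Gram matrix is $\pm\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$, and $U^+$ is an exterior algebra on two generators. Thus $\kappa=\alpha_1+\alpha_2$ and $m_2$ is odd. By Proposition \ref{prop:ribbon}, $\cat$ has no ribbon structure.
\end{Rem}

\subsection{The case of $\osp(1|2n)$}

Let $q=e^{2\pi\I/r}$ and $\hbar=2/r$, with $r\geq3$ and $r\neq4$. Identify $\h^*$ with $\C^n$ so that $\langle x,y\rangle=x\cdot y/r$ and the odd positive roots are $\delta_j=(2e_j,\bar1)$. For $n=1$, this is the convention of \cite{CHRY}. The remaining reduced positive roots are $\delta_i\pm\delta_j$ for $i<j$. Let $M=r/\gcd(r,4)$ be the order of $q^4$, and let $N$ be the order of $-q^2$. Then $N=M$ is odd if $r\equiv4\bmod8$, and $N=2M$ otherwise.

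\begin{Thm}\label{thm:osp}
For $\g=\osp(1|2n)$, the category $\cat$ has a unique ribbon structure. It is relative modular with $\Gr=\Lambda/\Lambda_0$ and the following data.
\[
\begin{array}{l|r|l|l|l}
 & \epsilon & \Lambda_0 & \FR & \zeta\\ \hline
r\not\equiv0\bmod4 & 1 & (2\Z)^n\times\Ztwo & (2M\Z)^n\times\Ztwo & (-M)^n\\
r\equiv0\bmod8 & 1 & \Z^n\times\Ztwo & (r\Z)^n\times\Ztwo & (-r)^n\\
r\equiv4\bmod8 & -1 & Q & MQ & M^n
\end{array}
\]
\end{Thm}

\begin{proof}
Since there is an odd simple root, at most one sign satisfies \eqref{eq:sign}. By the proof of Theorem \ref{thm:Lie}, one does, and it is $\epsilon=\e\langle\xi,\delta_n\rangle$. By \eqref{eq:xi} we have $\langle\xi,\delta_n\rangle=4N/r$, which is odd exactly when $r\equiv4\bmod8$. Moreover,
\[
\kappa=\sum_jk_j\delta_j,\qquad k_j=N-1+2(M-1)(n-j),
\]
so $\bar\kappa\equiv n(N-1)$.

In each row of the table, $\FR=\Rad\Lambda_0$ by inspection, and the index is $M^n$, $r^n$ and $M^n$, respectively. It remains to check that $t=1$ on generators of $\FR$, using \eqref{eq:pt}. In the first two rows, $t(0,\bar1)=\epsilon=1$. In the first row, $t(2Me_j,\bar0)=\e\big(\frac{4M}{r}(M-k_j)\big)=1$, because $4M/r$ is even. In the second, $t(re_j,\bar0)=\e(r-2k_j)=1$. In the third, $M$ is odd, $k_j$ is even and $4M=r$, so $t(M\delta_j)=(-1)^M\e(M-k_j)=1$. Now apply Proposition \ref{prop:premod} and Theorem \ref{thm:modular}.
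\end{proof}

\begin{Ex}
Let $n=1$. The first two rows of the table recover the gradings, free realizations and values of $\zeta$ found in \cite{CHRY}. In the remaining case $r\equiv4\bmod8$, put $r_0=r/4$. The right evaluation is
\[
\rev(v\otimes\phi)=\phi(K^{1-r_0}v),
\]
without the Koszul sign which is present in \cite{CHRY}. The map $(\lambda,\bar\lambda)\mapsto\lambda+2\bar\lambda$ identifies $\Gr$ with $\C/4\Z$, and $\SSS=2\Z/4\Z$. The group $\FR\simeq\Z$ is generated by the odd one-dimensional module of weight $r/2$. A typical Verma module of highest weight $\lambda+r_0-1$, of either parity, has modified dimension
\[
\frac{q^{\lambda}-q^{-\lambda}}{q^{r_0\lambda}-q^{-r_0\lambda}}.
\]
The relative modularity parameter is $\zeta=r_0$.
\end{Ex}

\end{document}
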